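\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbb R}

\title{The Exact Range of Exponents for the Triangular Bi-Pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz showed, with computer assistance, that the triangular bi-pyramid is the unique $5$-point minimizer on the sphere for the potential $(4-r^2)^k$ when $k=3,4,5,6$. We decide the question for every real $k>0$: the bi-pyramid is the unique minimizer exactly when $k_0<k<k_1$, where $k_0\approx1.747$ and $k_1\approx6.087$. At each end of this interval it gives way to a pyramid with square base, and such a pyramid is the unique minimizer for every $k>k_1$. The proof uses no computer search.
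\end{abstract}

\section{Introduction}

\subsection{The Five Point Problem}

The $G_k$ energy of five points $x_1,\dots,x_5$ on the unit sphere $S^2\subset\R^3$ is
$$\sum_{i<j}G_k(\|x_i-x_j\|),\qquad G_k(r)=(4-r^2)^k .$$
Two shapes compete to minimize it, and both belong to the family
$$C(a,b)=\big\{(0,0,-1),\ (\pm\sqrt{1-a^2},0,a),\ (0,\pm\sqrt{1-b^2},b)\big\}.$$
The {\it triangular bi-pyramid} (TBP) is $C(0,1/2)$, and the {\it square pyramids} are the configurations $C(a,a)$. The experiments in [{\bf MKS}] and [{\bf BBCGKS}] found these two shapes for many potentials.

For $k=1$ the minimizers are the configurations with centroid $0$. Tumanov [{\bf T}] proved that the TBP is the minimizer for $k=2$. The Main Theorem of Schwartz [{\bf S1}] says that the TBP is the unique minimizer for $G_3,G_4,G_5,G_6$ and for $G_{10}+28G_5+102G_2$. From this he deduced its optimality for the Riesz potentials with exponent in $(-2,13]-\{0\}$. In [{\bf S2}] he reached the Riesz phase transition near $15.048$, and noted that the TBP is not a minimizer for $G_k$ when $k\ge7$. These papers treat the $G_k$ by a large interval arithmetic calculation. They do not identify the minimizer for any $k\geq 7$ or for any non-integer $k$.

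\subsection{Results}

For $k>1$ the energy of $C(a,a)$ is strictly convex in $a$. Let $F_k$ be the best square pyramid. Its parameter is the root in $(0,1/2)$ of
\begin{equation}\label{pyr}
(1-a)^{k-1}=2a\big((1+a^2)^{k-1}+(2a^2)^{k-1}\big).
\end{equation}
Uniqueness always means uniqueness up to isometry.

\begin{theorem}[Main]
There are constants $k_0\in(1.74,1.75)$ and $k_1\in(6,6.1)$ such that the following hold for the $G_k$ energy.
\begin{enumerate}
\item If $k_0<k<k_1$, the TBP is the unique minimizer.
\item If $k=k_0$ or $k=k_1$, the minimizers are the TBP and $F_k$.
\item If $k>k_1$ or $1.74\le k<k_0$, then $F_k$ is the unique minimizer.
\item If $0<k<k_0$ and $k\ne1$, the TBP is not a minimizer.
\end{enumerate}
\end{theorem}

The constants are the two exponents above $1$ at which the TBP and $F_k$ have equal energy. For integer exponents the theorem completes the list.

\begin{corollary}
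The unique $G_k$ minimizer is the TBP for $k=2,\dots,6$ and $F_k$ for every integer $k\ge7$.
\end{corollary}

\subsection{Outline of the Paper}

In \S2 we show that two points of a minimizer are mirror images in a plane containing the other three. In \S3 we deduce that the minimizer is some $C(a,b)$. In \S4 and \S5 we rule out every member of this family except the TBP and $F_k$. In \S6 we compare these two.

\subsection{Discussion}

The Main Theorem settles the status of the TBP for all $k>0$, but it does not identify the minimizer for $1<k<1.74$. I expect it to be $F_k$ and have not proved this. Nor do I treat Schwartz's auxiliary potential $G_{10}+28G_5+102G_2$.

Several tools are borrowed. The low rank of the matrix of Lagrange multipliers goes back to Dziobek in celestial mechanics; [{\bf AFS}] uses it to prove symmetry of central configurations. Dragnev and Musin [{\bf DM}] use it for the logarithmic energy, where mirror pairs already appear in [{\bf DLT}]. Lemma \ref{roots} is a form of the equal variable method [{\bf C}].

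The decimal numbers below are values of elementary functions and can be checked on a pocket calculator.

\section{The Mirror Pair}

\subsection{First Reductions}

Put
$$n=k-1,\quad \gamma=1/n,\quad t_{ij}=x_i\cdot x_j,\quad y_{ij}=1+t_{ij},\quad E=\sum_{i<j}y_{ij}^k .$$
The $G_k$ energy is $2^kE$. For the TBP, $E$ equals $T(k)=6+3\cdot2^{-k}$. We allow points to coincide, so that minimizers exist. In \S\S2--5 we assume $k\ge1.74$, and $x_1,\dots,x_5$ is a minimizer.

We write $g[z_0,\dots,z_m]$ for a divided difference. It is the average of $g^{(m)}/m!$ against a probability measure on the convex hull of the nodes, and the mean of that measure is the average of the nodes.

\begin{lemma}
The five points are distinct and span $\R^3$.
\end{lemma}

\startproof
We have $\sum y_{ij}=15/2+\|\sum x_i\|^2/2$. If two points coincide, Jensen's inequality gives $E\ge2^k+9(11/18)^k$. This is increasing for $k\ge1.74$ and exceeds $7.1>T(k)$.

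Suppose the points lie in a plane through $0$. They are not all equidistant, so we may assume $y_{13}\ne y_{23}$. Keep the midpoint of $x_1,x_2$ fixed and turn this chord perpendicular to the plane. Each pair $y_{1j},y_{2j}$ is replaced by its average, and the energy drops.
\endproof

\subsection{The Stress Matrix}

Define $\Omega_{ij}=y_{ij}^n$ for $i\ne j$, and $\Omega_{ii}=-\sum_{j\ne i}y_{ij}^nt_{ij}$. Stationarity says that $\sum_j\Omega_{ij}x_j=0$, so $\Omega$ has rank at most $2$. Its row sums $\sum_{j\ne i}y_{ij}^n(1-t_{ij})$ are positive.

The matrix $\Omega$ is not positive semidefinite. Otherwise, with $G'$ the Gram matrix of the regular simplex in $\R^4$, convexity would give
$$10(3/4)^k-E\ge\tfrac k2\,{\rm tr}(\Omega G')\ge0 .$$
By Jensen's inequality every $y_{ij}$ would then be $3/4$, which is impossible in $\R^3$. Hence
$$\Omega_{ij}=\langle u_i,u_j\rangle=w_iw_j-v_iv_j$$
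for vectors $u_i=(w_i,v_i)$ spanning the Lorentz plane, and
\begin{equation}\label{ker}
\sum_jw_jx_j=\sum_jv_jx_j=0 .
\end{equation}
Dotting with $x_i-x_l$ gives
\begin{equation}\label{diff}
\sum_{j\ne i,l}(y_{ij}-y_{lj})\,u_j+(1-t_{il})(u_i-u_l)=0 .
\end{equation}
Here $y_{ij}-y_{lj}$ has the sign of $\langle u_i-u_l,u_j\rangle$.

\begin{lemma}\label{frame}
After relabeling and a Lorentz transformation, all $w_i>0$ and
$$v_1,v_2>0=v_3\ge v_4,v_5,\qquad \textstyle\sum v_i\ge0 .$$
Moreover $y_{12}\le y_{13},y_{23}$ and $y_{45}\le y_{34},y_{35}$.
\end{lemma}

\startproof
The vector $\sum u_i$ is timelike. In a frame where it points along the positive $w$-axis, the row sums show that all $w_i>0$. Label the points so that $v_i/w_i$ is decreasing. If $v_3\ge w_3$ then $\Omega_{12}=\Omega_{13}=\Omega_{23}=0$, giving three mutually antipodal points. The case $v_3\le-w_3$ is similar. So $u_3$ is timelike.

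Change frame so that $v_3=0$. Then $v_1,v_2\ge0\ge v_4,v_5$ and $w_i=\Omega_{3i}/w_3\ge0$. If $w_1=0$ then $\Omega_{12}=\Omega_{13}=0$, so $x_2=x_3$. Thus $w_1>0$, and likewise every $w_i>0$. Reflect and relabel so that $\sum v_i\ge0$. If $v_2=0$, then $v_1x_1=|v_4|x_4+|v_5|x_5$ with $v_1\ge|v_4|+|v_5|$, and two points coincide. So $v_2>0$, and likewise $v_1>0$.

Suppose $y_{12}>y_{13}$. Then $(w_2-w_3)w_1>v_1v_2\ge0$, so $w_2>w_3$ and $\Omega_{2j}>\Omega_{3j}$ for $j=4,5$. Every term in the $w$-component of (\ref{diff}) for the pair $(2,3)$ is then positive, which is absurd. The other three inequalities are proved in the same way.
\endproof

\subsection{An A Priori Estimate}

The next lemma is needed only for $k<2$.

\begin{lemma}\label{apriori}
Let $k\le2$. For each $i$, with sums over $j\ne i$,
$$\sum(t_{ij}+t_{ij}^2)\le.443,\qquad \sum\big(\tfrac12t_{ij}+\tfrac32t_{ij}^2\big)\le1.464,\qquad \Omega_{ii}\le1.05 .$$
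\end{lemma}

\startproof
The third derivative of $y^k$ is nonpositive. So on $[0,2]$ this function lies above the quadratic that is tangent to it at $2/3$ and meets it at $2$. The leading coefficient of that quadratic is
$$c=\tfrac9{16}\big(2^k-(1+2k)(2/3)^k\big)\ge.628 .$$
Put $Z=\sum x_i$ and $S=\sum x_ix_i^t-\frac53I$, with the Frobenius norm. Over all ten pairs,
$$\sum(y_{ij}-\tfrac23)=\tfrac56+\tfrac12\|Z\|^2,\qquad \sum(y_{ij}-\tfrac23)^2=\tfrac{10}9+\tfrac13\|Z\|^2+\tfrac12\|S\|^2 .$$
Since $E\le T(k)$, we obtain
$$.85\|Z\|^2+.31\|S\|^2\le T(k)-\tfrac{75}8(2/3)^k-\tfrac58\,2^k\le.181 .$$
The middle expression is decreasing on $[1.74,2]$.

Fix $i$, and put $\zeta=Z\cdot x_i=1+\sum t_{ij}$ and $q=x_i\cdot Sx_i=\sum t_{ij}^2-\frac23$. As $S$ is traceless, $\|S\|^2\ge\frac32q^2$. So $.85\zeta^2+.465q^2\le.181$, and the Cauchy--Schwarz inequality gives the first two bounds. The four numbers $y_{ij}$ have average $(3+\zeta)/4\ge.634$. The function $y^n(1-y)$ is concave, and decreasing for $y\ge1/2$. Hence $\Omega_{ii}\le4(.634)^{.74}(.366)<1.05$.
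\endproof

\subsection{The Twin Lemma}

\begin{lemma}[Twin]
In the labeling of Lemma \ref{frame}, $u_1=u_2$.
\end{lemma}

\startproof
Suppose $\delta=u_1-u_2\ne0$. For $j\ge3$ write $y_{1j}-y_{2j}=\kappa_j\langle\delta,u_j\rangle$ with $\kappa_j>0$. Pairing (\ref{diff}) with $\delta$ shows that $\delta$ is spacelike. So we may assume $v_1>v_2$, and the line through $u_1,u_2$ is $w=\bar w-sv$ with $|s|<1$. The $w$-component of (\ref{diff}) reads
$$s\Big(1-t_{12}+\sum_{j\ge3}\kappa_jw_j^2\Big)=\sum_{j\ge3}\kappa_j|v_j|w_j .$$
Thus $s\ge0$ and $w_1\le w_2\le\bar w$.

For $i=1,2$ and $j=4,5$ we have $\Omega_{ij}=\bar ww_j+v_i(|v_j|-sw_j)$. Therefore
$$L_j=\frac{v_1y_{2j}-v_2y_{1j}}{v_1-v_2}$$
is the value at $\bar ww_j$ of the chord of $g(x)=x^\gamma$ through $\Omega_{1j}$ and $\Omega_{2j}$. Both nodes lie on the same side of $\bar ww_j$. Put
$$V=v_1+v_2,\quad \Sigma=\sum v_i,\quad M=v_1w_1^\gamma+v_2w_2^\gamma,\quad M'=|v_4|w_4^\gamma+|v_5|w_5^\gamma .$$
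We have $M'>0$, since otherwise $v_1x_1+v_2x_2=0$ and $v_1=v_2$. Dot the relation $\sum v_jx_j=0$ with $v_1x_2-v_2x_1$ and with $x_3$. This gives
$$\sum_{j=4,5}|v_j|L_j=y_{12}V-\Sigma,\qquad \Sigma=w_3^\gamma(M-M').$$
In particular $M\ge M'$. By Lemma \ref{frame}, $y_{12}V\le v_1y_{13}+v_2y_{23}=w_3^\gamma M$. Hence $\sum|v_j|L_j\le y_{12}VM'/M$.

Put $\chi=v_1v_2/\bar w^2\in(0,1]$. Then $y_{12}\le(w_1\bar w(1-\chi))^\gamma$ and $M\ge w_1^\gamma V$. So $\sum|v_j|L_j\le(1-\chi)^\gamma\bar w^\gamma M'$, and for one index, say $j=5$,
\begin{equation}\label{chord}
L_5\le(1-\chi)^\gamma\,(\bar ww_5)^\gamma .
\end{equation}
If $k\ge2$ then $g$ is concave, so $L_5\ge(\bar ww_5)^\gamma$. This contradicts (\ref{chord}).

Now let $k<2$. Put $z=|v_5|/w_5$ and $p_i=v_i(z-s)/\bar w$. Then
$$\frac{L_5}{(\bar ww_5)^\gamma}=1-\chi(z-s)^2\,g[1,1+p_1,1+p_2],$$
so (\ref{chord}) forces $(z-s)^2g[1,1+p_1,1+p_2]\ge1$. The function $g''$ is decreasing. If $z\le s$, the divided difference is at most $g[0,0,1]=1$, a contradiction. If $z>s$, it is at most $\gamma(\gamma-1)/2$, so $z^2\ge2n^2/(1-n)$.

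Write $y=y_{35}$. Since $z^2=1-\Omega_{55}\Omega_{33}/y^{2n}$, Lemma \ref{apriori} gives
\begin{equation}\label{low}
-\Omega_{55}\ge\Big(\frac{2n^2}{1-n}-1\Big)\frac{y^{2n}}{1.05}.
\end{equation}
For $y\ge.09$ the right side increases with $n$. It is then at least $3.05y^{1.48}$, and at least $5.1y^{1.6}$ if $n\ge.8$.

On the other hand, $y_{5j}^nt_{5j}\le t_{5j}+t_{5j}^2$ for every $j$. So $-\Omega_{55}\le.443$, and (\ref{low}) forces $y<.28$. Put $c=1.28$ if $n\le.8$ and $c=1$ otherwise. Since $y_{45}\le y$, for $j=3,4$ we have $y_{5j}^n\ge cy_{5j}$ and hence
$$y_{5j}^nt_{5j}\le\tfrac12t_{5j}+\tfrac32t_{5j}^2-1+(\tfrac52-c)y .$$
For $j=1,2$ we use $t+t^2\le\frac12t+\frac32t^2+\frac18$. Lemma \ref{apriori} now gives
$$-\Omega_{55}\le(5-2c)y-.286 .$$
This is negative for $y\le.09$. Also $2.44y-.286<3.05y^{1.48}$ and $3y-.286<5.1y^{1.6}$ for all $y>0$. In every case we contradict (\ref{low}).
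\endproof

\section{The Isosceles Triangle}

\begin{lemma}\label{roots}
Let $r_1,r_2,r_3$ be simple roots of $x^3-e_1x^2+e(x-m)-e_3$, regarded as functions of $e$. Then $\frac d{de}\sum F(r_j)=-H[r_1,r_2,r_3]$, where $H(x)=(x-m)F'(x)$.
\end{lemma}

\startproof
Implicit differentiation gives $r_j'=-(r_j-m)/\prod_{l\ne j}(r_j-r_l)$.
\endproof

\begin{lemma}\label{family}
A minimizer is either the TBP or $C(a,b)$ with $a>0$ and $0<b<1/2$.
\end{lemma}

\startproof
By the Twin Lemma, $x_3,x_4,x_5$ lie in the plane that bisects $x_1x_2$. This plane contains the midpoint $c$ of $x_1x_2$. With $h_j=c\cdot x_j$ and all indices in $\{3,4,5\}$,
$$E=(2\|c\|^2)^k+2\sum(1+h_j)^k+\sum_{j<l} y_{jl}^k .$$
By (\ref{ker}), $\sum\ell_jx_j=0$ with $\ell_j$ proportional to $v_1w_j-w_1v_j>0$. Scale so that $\sum\ell_j=2$, and put $p_j=1-\ell_j>0$ and $M=\prod p_j/\prod\ell_j$. The law of cosines gives $y_{jl}=2p_jp_l/\ell_j\ell_l$. Hence
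$$\prod y_{jl}=8M^2,\qquad\sum y_{jl}=2-4M .$$
So $z=\|x_3+x_4+x_5\|$ satisfies $z^2=1-8M$, and we may write $z=1-2b$ with $0<b\le1/2$.

If $\sum h_j\ge0$, Jensen's inequality gives $E\ge T(k)$, with equality only for the TBP. Otherwise $z>0$ and $\sum h_j=-az$ with $0<a\le\|c\|$. We compare our configuration with $C(a,b)$, whose data we mark with a star. It has the same $M$ and the same $\sum h_j$, and
$$y^*=(2b^2,1-b,1-b),\qquad h^*=(-a,ab,ab),\qquad p^*=\frac{(1-b,b,b)}{1+b}.$$

\medskip\noindent{\bf The triangle.}
The $y_{jl}$ are the roots of a cubic whose root s have fixed sum and product. Increase its linear coefficient until the two larger roots merge. We arrive at $y^*$, and by Lemma \ref{roots} the sum $\sum y_{jl}^k$ strictly decreases along the way.

\medskip\noindent{\bf The cross terms.}
The $p_j$ are the roots of $x^3-x^2+e(x-m)$, where $m=M/(1+M)$; all of them exceed $m$. Decrease $e$ until the two smaller roots merge. We arrive at $p^*$, and the largest root increases along the way.

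Choose $\tau$ and $\lambda>0$ so that $\tau-\lambda p_j^*=(1+h_j^*)^n$. By Young's inequality,
$$\frac1k\sum(1+h_j)^k\ge\sum(\tau-\lambda p_j)(1+h_j)-\frac1{1+\gamma}\sum(\tau-\lambda p_j)^{1+\gamma},$$
with equality for the starred data. Since $\sum\ell_jh_j=0$, the first sum on the right is the same for both configurations. By Lemma \ref{roots}, the second is largest at $p^*$ provided that $(x-m)(\tau-\lambda x)^\gamma$ is concave on $[m,p_3^*]$. This holds when
\begin{equation}\label{conc}
(\gamma-1)\lambda(p_3^*-m)\le2(1-a)^n .
\end{equation}
For $k\ge2$ the condition is automatic. In particular the argument, run with exponent $2$, shows that $\sum h_j^2\ge\sum(h_j^*)^2\ge a^2$.

Let $k<2$. We have
$$p_3^*-m=\frac{2(1-b)^2}{(1+b)(2-b)},\qquad \frac{\lambda}{(1-a)^n}\le\frac{na(1+b)^2}{z(1-a)} .$$
As $(1+b)(1-b)^2\le(2-b)/2$, condition (\ref{conc}) follows from $.13a\le z(1-a)$. To check this, use stationarity under scaling of $c$:
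$$az=\sum\big((1+h_j)^n-1\big)h_j+2\|c\|^2(2\|c\|^2)^n\ge\big(.67+2(2a^2)^n\big)a^2 .$$
Here we used $2^n-1\ge.67$. Since $z<1$, we get $a<.6$ and $a\le1.5z$, which suffices.

\medskip
Thus none of the three parts of $E$ is larger for $C(a,b)$. Equality requires $\|c\|=a$ and the starred triangle. Then $c$ points opposite to $x_3+x_4+x_5$, and the configuration is $C(a,b)$.
\endproof

\section{Exponents up to Four}

The energy of $C(a,b)$ is
$$E(a,b)=4(1+ab)^k+2(1-a)^k+2(1-b)^k+(2a^2)^k+(2b^2)^k .$$
Put
$$J(x)=(1-x)^n-2^kx^{2n+1},\qquad P=ab,\qquad\sigma=a+b,\qquad\phi=(1+P)^n .$$
The function $J$ is decreasing, with $J(0)=1$ and $J(1/2)=0$. The critical point equations are
\begin{equation}\label{crit}
J(a)=2b\phi,\qquad J(b)=2a\phi .
\end{equation}
So a minimizer other than the TBP has $0<a,b<1/2$, and by symmetry we may assume $a\le b$. In \S4 and \S5, $(a,b)$ denotes such a minimizer.

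Define
$$\mu=\frac{\sigma-1/2}P,\qquad K_0=J[0,a,b],\qquad K_1=J[a,b,1/2].$$
Note that $(\frac12-a)(\frac12-b)=P(1-\mu/2)$, so $\mu<2$. If $a<b$ then $J[a,b]=-2\phi$. If $a=b$, the second derivative test in the direction $(1,-1)$ gives $J'(a)\le-2\phi$. Evaluating the Newton expansion of $J$ with nodes $a,b$ at $0$ and at $1/2$, we find
\begin{equation}\label{newton}
\frac{\phi-1}P+K_0\le-2\phi\mu\le\Big(1-\frac\mu2\Big)K_1,
\end{equation}
with equalities when $a<b$.

\begin{lemma}\label{small}
If $.74\le n<1$ then $a=b$.
\end{lemma}

\startproof
Suppose $a<b$. We will join $(a,b)$ to the TBP by a path along which the derivative of the energy is strictly concave.

First we bound $\mu$. Since $J$ is concave, (\ref{newton}) gives $\mu=2|K_1|/(4\phi+|K_1|)>0$. On $[0,1/2]$,
$$-J''(x)/2\le.24+2^kn(2n+1)x^{2n-1},$$
and the last term is concave in $x$ and at most $6$. So $\mu\le1.22$, and $\sigma\le\frac12+\mu\sigma^2/4$ gives $\sigma\le.616$. The nodes of $K_1$ then have average at most $.372$, where the last term is at most $4.47$. Jensen's inequality improves the bounds to $\mu\le1.082$ and $\sigma\le.597$.

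For $p\in[0,P]$ let $a_p<b_p$ be the roots of $x^2-(\frac12+\mu p)x+p$. They lie in $[0,1/2]$. Put $e(p)=E(a_p,b_p)/k$. Differentiation gives
$$e'=4(1+p)^n+2\big(J(x)(1-\mu x)\big)[a_p,b_p],$$
$$e'''/4=-n(1-n)(1+p)^{n-2}+\big(J(x)(1-\mu x)^3\big)[a_p,a_p,a_p,b_p,b_p,b_p].$$
The first term in $e'''/4$ is less than $-.89\,n(1-n)$. We treat the two summands of $J$ separately.

With $u=1-x\in[\frac12,1]$, the fifth derivative of $(1-x)^n(1-\mu x)^3$ is
$$n(1-n)u^{n-5}\big(-c_0(1-\mu)^3+c_1(1-\mu)^2\mu u-c_2(1-\mu)\mu^2u^2+c_3\mu^3u^3\big),$$
where
$$c_0=(2-n)(3-n)(4-n)\le9.3,\qquad c_1=3(n+1)(2-n)(3-n)\le14.9,$$
$$c_2=3(n+2)(n+1)(2-n)\le18.3,\qquad c_3=(n+3)(n+2)(n+1)\le24 .$$
Drop the negative terms; the others are largest at $u=1/2$. The total is less than $84\,n(1-n)$, so it contributes less than $.7\,n(1-n)$ to $e'''/4$.

With $\beta=2n+1\in[2.48,3)$ and $y=\mu x$, the fifth derivative of $x^\beta(1-\mu x)^3$ is $\beta(\beta-1)x^{\beta-5}$ times
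$$(\beta-2)\big((3-\beta)(4-\beta)+3(\beta+1)(3-\beta)y+3(\beta+2)(\beta+1)y^2\big)-(\beta+3)(\beta+2)(\beta+1)y^3 .$$
Each of the four terms of this derivative is convex in $x$. The derivative is positive for $0<y\le1/3$, because
$$135(\beta-2)(3-\beta)+(\beta+2)(\beta+1)(8\beta-21)>0 .$$
At the average of the nodes, $y\le\mu\sigma/2<1/3$. By Jensen's inequality this summand of $J$ makes a negative contribution.

So $e'''<0$ on $(0,P]$. Since $e'(0)=e'(P)=0$, we get $e''(P)<0$, contrary to minimality.
\endproof

\begin{lemma}\label{middle}
If $1\le n<3$ then the TBP is the only minimizer.
\end{lemma}

\startproof
Suppose $(a,b)$ exists, and put $\nu=-2\phi\mu$. Write $K_i=d_i-q_i$, where $d_i$ comes from $(1-x)^n$ and $q_i$ from $2^kx^{2n+1}$. Then
$$d_0\ge0,\qquad q_0\le8n2^{-n}\sigma\le4.25\sigma,\qquad q_1\ge2^{2-n}.$$
From (\ref{newton}),
\begin{equation}\label{nu}
\nu\ge n+d_0-q_0,\qquad\text{and}\qquad\nu\le\frac{4K_1}{4-K_1}\ \text{ if }K_1<4 .
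\end{equation}
If $\sigma\ge1/2$, the first inequality gives $\sigma\le\frac12+(4.25\sigma-1)\sigma^2/8$. So in any case $\sigma\le.56$, and
$$\nu\ge d_0+n(1-4.48\cdot2^{-n})\ge-1.24 .$$

Let $n\le2$. Then $d_1\le\binom n22^{2-n}\le1\le q_1$. So $K_1\le0$, $\nu\le0$ and $\sigma\ge1/2$. The nodes of $K_1$ now have average at least $1/3$, and Jensen's inequality gives $q_1\ge6n(2n+1)(2/9)^n\ge2.96$. Thus $K_1\le-1.96$ and $\nu<-1.3$, a contradiction.

Let $2<n<3$, and put $\rho=2^{2-n}$. Now $d_0\ge1-\sigma/3>.8$, so $\nu>0$ and $\sigma<1/2$. Hence $\nu\ge d_0+n(1-\rho)$. Also $d_1\le d_0$ and $d_1\le\binom n2(5/6)^{n-2}\le\frac54(n-1)$, so $0<K_1\le n-1$. By (\ref{nu}),
$$\nu\le K_1+K_1^2/2\le d_0-\rho+(n-1)^2/2 .$$
Since $1-\rho\ge(n-2)/2$, the two bounds on $\nu$ give $n\ge3$, a contradiction.
\endproof

\section{Larger Exponents}

\subsection{The Stability Inequality}

Now let $n\ge3$. Write $J(x)=(1-x)^n(1-r(x))$, where $r(x)=2x\big(2x^2/(1-x)\big)^n$. Then $A(x)=-xJ'(x)/J(x)$ splits as $A=A_0+R$, with
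$$A_0=\frac{nx}{1-x},\qquad R=(1+2n+A_0)\frac r{1-r}.$$
Put $\epsilon=nP/(1+P)$. By (\ref{crit}), the entries of the Hessian of $E$ are $4k\phi$ times $(b/a)(A(a)+\epsilon)$, $(a/b)(A(b)+\epsilon)$ and $1+\epsilon$. So minimality requires
\begin{equation}\label{stable}
(A(a)+\epsilon)(A(b)+\epsilon)\ge(1+\epsilon)^2 .
\end{equation}
We will show that this forces $a=b$. Put
$$L=\log\frac1{2b},\qquad f=\frac{Lb}{1-b},\qquad\beta=nf=LA_0(b).$$
As a function of $b$, $f$ increases to a maximum below $.232$, attained near $b=.232$, and then decreases.

\subsection{Locating the Minimizer}

\begin{lemma}\label{locate}
We have $n>4.25$ and $b\le.35$. If $b\ge.18$ then $\beta>.99$.
\end{lemma}

\startproof
Since $a\le b$, (\ref{crit}) gives $(1-a)^n\ge2a(1+a^2)^n$ and $J(b)\le2b(1+b^2)^n$. The first implies $a\le.214$, and hence $R(a)\le.04na^2$. The second implies $n>4.25$ when $b\le.18$. So assume $b\ge.18$.

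Put $W=A(a)+\epsilon$ and $\kappa=.73L/(1+b)^2$. The first equation in (\ref{crit}) says that
$$L=-n\log(1-a)+n\log(1+P)-\log(1-r(a)).$$
Using $a\le.214$, we deduce
\begin{equation}\label{Lbounds}
na(1+b)\le L\le na(1+b+.6a),\qquad W\le L+.73na^2\le L(1+\kappa/n).
\end{equation}
Next, $\log(2-2b)\ge f$, so
$$-\log r(b)=L+n\big(2L+\log(2-2b)\big)\ge L(1+2n+A_0(b))\ge\Lambda\beta,$$
where $\Lambda=(2-b)/b$. Hence $LR(b)\le\psi(\Lambda\beta)$, where $\psi(y)=y/(e^y-1)$ is decreasing and convex. Therefore
\begin{equation}\label{upper}
WA(b)\le\beta+\kappa f+(1+\kappa/3)\,\psi(\Lambda\beta).
\end{equation}
On the other hand, (\ref{stable}) says that
\begin{equation}\label{lower}
WA(b)\ge1+\epsilon(2-W)+\epsilon^2 .
\end{equation}
By (\ref{Lbounds}), with $\bar a=\min\{.214,\ L/(3+3b)\}$,
$$\epsilon\ge\frac{Lb}{(1+b+.6\bar a)(1+\bar ab)},\qquad W\le L(1+\kappa/3).$$

For each interval of $b$ in the table, we assume $\beta\le\beta_*$ and bound the right sides of (\ref{upper}) and (\ref{lower}). We take $\kappa$, $\bar a$ and the bound on $W$ at the left endpoint. We take $\Lambda$ and the other occurrences of $b$ and $Lb$ at the right endpoint, and $f$ at its maximum. The bound (\ref{upper}) is convex in $\beta\in[3\min f,\beta_*]$, and its larger end value is at $\beta_*$.
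$$\begin{array}{c|c|c|c}
b&\beta_*&(\ref{upper})\text{ is at most}&(\ref{lower})\text{ is at least}\\ \hline
{[.18,.21]}&.99&1.116&1.120\\
{[.21,.28]}&.99&1.107&1.121\\
{[.28,.35]}&.99&1.097&1.119\\
{[.35,.385]}&1.01&1.103&1.114\\
{[.385,.44]}&.9&1.058&1.065
\end{array}$$
So $\beta>\beta_*$ on each interval. For $b\ge.44$ take $\beta_*=.7$. If $\beta\le.7$, then $\beta+\psi(3\beta)\le1$ by convexity. So $WA(b)\le1+.12L$, while (\ref{lower}) gives $WA(b)\ge1+.5L$. Again $\beta>\beta_*$.

It remains to exclude $b\ge.35$. On the three intervals with left endpoints $b_-=.35,\ .385,\ .44$, we have $n>\beta_*/f(b_-)>5.25$, so $a\le.051$. The second equation in (\ref{crit}) gives $2a\phi\le(1-b)^n$. With (\ref{Lbounds}),
$$\beta\le\frac{n^2b(1.0306+b)(1-b)^{n-1}}{2(1+\epsilon)}.$$
The numerator decreases in $n$ and in $b$. We evaluate it at $b=b_-$ and $n=\beta_*/f(b_-)$, and use $\epsilon\ge.0676,\ .037,\ 0$ respectively. This gives $\beta\le1.00,\ .893,\ .50$, each less than $\beta_*$.

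So $b\le.35$ and $\beta>.99$. Finally $n>.99/.232>4.25$.
\endproof

\subsection{Symmetry}

\begin{lemma}\label{large}
We have $a=b$.
\end{lemma}

\startproof
Suppose $a<b$, and take averages over $[a,b]$ with respect to $d\log x$. By (\ref{crit}), $aJ(a)=bJ(b)$, so $A$ has average $1$. Thus (\ref{stable}) says that the geometric mean $G$ of the end values of $A+\epsilon$ is at least its average. We prove the opposite. Let $G_0$ and $M_0$ be the corresponding geometric mean and average for $A_0+\epsilon$.

\medskip\noindent{\bf The main term.}
Put
$$u=\tfrac12\log\frac ba,\quad v=\tfrac12\log\frac{1-a}{1-b}\le.216,\quad N=\frac uv,\quad S(x)=\frac{\sinh x}x,\quad\Gamma=\frac{S(v)}{S(u)} .$$
The function $Nx/(1-x)$ has average $1$, so $N\ge n>4.25$. Its end values are $\Gamma e^{\mp(u+v)}$, and by convexity their sum is at least $2$. In particular
\begin{equation}\label{ulow}
A_0(b)\le e^{u(1+1/n)} .
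\end{equation}
With $\epsilon'=NP/(1+P)$,
$$\frac{G_0^2}{M_0^2}=1-\frac{1-\Gamma^2-2\epsilon'(\Gamma\cosh(u+v)-1)}{(1+\epsilon')^2}.$$
The three quantities here satisfy
$$\epsilon'=\frac{\Gamma^2}{N+2\Gamma\cosh(u+v)+2\Gamma^2/N}\le.16\,\Gamma^2,\qquad \Gamma^{-2}-1\ge\frac{u^2-v^2}3\ge.3148u^2,$$
$$\Gamma\cosh(u+v)=u\coth u\cdot S(2v)+uvS(v)^2\le1+.6204u^2 .$$
Hence $G_0^2/M_0^2\le1-.274(1-\Gamma^2)$, and
\begin{equation}\label{gain}
\frac{M_0}{G_0}-1\ge\frac{u^2}{23.2+7.3u^2}.
\end{equation}

\medskip\noindent{\bf The correction when $u\le.15$.}
By (\ref{ulow}), $A_0(b)\le1.204$ and $b\le.221$. The ratio $\theta=R/A_0$ is increasing, so concavity of the square root gives $G\le G_0+(R(a)+R(b))/2$.

Let $D=x\,d/dx$. Then $R=-D\log(1-r)$ and $Dr=(1+2n+A_0)r$. From these formulas, $R<.001$ and $D^2R\le.09$ on $[a,b]$; the extreme case is $n=4.25$, $x=.221$. By the trapezoid rule, $(R(a)+R(b))/2$ exceeds the average of $R$ by at most $.03u^2$. But $M_0>.999$, so (\ref{gain}) gives $M_0-G_0>.04u^2$. Thus $G$ is less than the average of $A+\epsilon$.

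\medskip\noindent{\bf The correction when $u\ge.15$.}
The function $\theta(x)/x^{2n}$ is increasing, so
$$\frac G{G_0}-1\le\frac{\theta(a)+\theta(b)}2\le\frac{1+e^{-17u}}2\,\theta(b).$$
Also $\theta(b)$ increases with $b$ and decreases with $n$. Lemma \ref{locate} bounds $n$ and $A_0(b)$ from below, and then (\ref{ulow}) bounds $u$. Together with (\ref{gain}) this gives the following table.
$$\begin{array}{c|c|c|c|c}
b&n\ge&u\ge&G/G_0-1\le&M_0/G_0-1\ge\\ \hline
(0,.24]&4.25&.15&.0007&.0009\\
{[.24,.27]}&4.25&.24&.0021&.0024\\
{[.27,.30]}&4.34&.38&.0052&.0059\\
{[.30,.325]}&4.52&.54&.0097&.0115\\
{[.325,.35]}&4.77&.687&.0172&.0177
\end{array}$$
In every row $G<M_0$, which again contradicts (\ref{stable}).
\endproof

\section{Proof of the Main Theorem}

\subsection{The Two Transitions}

By Lemmas \ref{family}, \ref{small}, \ref{middle} and \ref{large}, for $k\ge1.74$ every minimizer is the TBP or $F_k$. By Lemmas \ref{middle} and \ref{locate}, it is the TBP when $2\le k\le5.25$. Put
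$$\Delta_a(k)=E(a,a)-T(k),\qquad\Delta(k)=\min_a\Delta_a(k).$$
Then $\Delta>0$ on $[2,5.25]$, and it remains to find the sign of $\Delta$ elsewhere.

Let $a$ solve (\ref{pyr}). Differentiating in $k$ and using (\ref{pyr}),
$$\Delta'(k)=(1+a^2)^ng_1(a)+(2a^2)^ng_2(a)+3\cdot2^{-k}\log2,$$
where
$$g_1=4(1+a^2)\log(1+a^2)+8a(1-a)\log(1-a),$$
$$g_2=4a^2\log(2a^2)+8a(1-a)\log(1-a).$$
Both functions are negative and decreasing on $(0,.3]$.

\medskip\noindent{\bf The lower transition.}
For $1.74\le k\le2$, equation (\ref{pyr}) gives $a\le.3$. So
$$\Delta'\ge-.244+2^{-n}\big(1.039-1.217(.36)^n\big)>0 .$$
The second term is log-concave in $n$, so it suffices to check the endpoints. We compute $\Delta_{.29}(1.74)<-.0005$. Hence $\Delta$ has exactly one zero $k_0$ in $[1.74,2]$.

At $k=1.75$ the best $a$ lies in $(.291,.292)$. By convexity in $a$, the tangent line at $.291$ gives $\Delta(1.75)>.0002$. So $k_0<1.75$.

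\medskip\noindent{\bf The upper transition.}
For $5.25\le k\le7$, equation (\ref{pyr}) gives $.15\le a\le.214$. So $\Delta'\le-.074+.055<0$. At $k=6$ the best $a$ lies in $(.17,.171)$, and the tangent line at $.17$ gives $\Delta(6)>.006$. Also $\Delta_{.169}(6.1)<-.0009$. Hence $\Delta$ has exactly one zero $k_1$ in $[5.25,7]$, and $6<k_1<6.1$.

The energy $E(.15,.15)$ is convex in $k$, and is less than $6$ at $k=7$ and at $k=9$. For $k\ge9$,
$$E(1/k,1/k)\le4e^{1/9}+4/e+2(2/81)^9<6 .$$
So $\Delta<0$ for all $k\ge7$. This proves Statements 1, 2 and 3.

\subsection{Exponents Below the Range}

Statement 3 covers $1.74\le k<k_0$. For $1<k\le1.74$ we use two fixed pyramids. We have
$$2^k\Delta_a''(k)\ge4(2-2a)^k\log^2(1-a)+2(4a^2)^k\log^2(2a^2)-3\log^22 .$$
The right side is positive for $a=1/4$ on $[1,1.3]$, and for $a=.29$ on $[1.3,1.74]$. So $\Delta_a$ is convex on these intervals. At the endpoints,
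$$\Delta_{1/4}(1)=0,\qquad\Delta_{1/4}(1.3)<-.004,\qquad\Delta_{.29}(1.3)<-.015,\qquad\Delta_{.29}(1.74)<0 .$$
Thus a pyramid beats the TBP throughout $(1,1.74]$.

Finally let $0<k<1$. Replace the two poles of the TBP by a generic antipodal pair on its equator. Since $(1+t)^k+(1-t)^k<2$ for $0<|t|\le1$, the energy drops. This proves Statement 4. \endproof

\section{References}

\noindent[{\bf AFS}] A. Albouy, Y. Fu, S. Sun, {\it Symmetry of planar four-body convex central configurations}, Proc. R. Soc. A {\bf 464} (2008).

\medskip\noindent[{\bf BBCGKS}] B. Ballinger, G. Blekherman, H. Cohn, N. Giansiracusa, E. Kelly, A. Sch\"urmann, {\it Experimental study of energy-minimizing point configurations on spheres}, Experiment. Math. {\bf 18} (2009).

\medskip\noindent[{\bf C}] V. C\^irtoaje, {\it The equal variable method}, J. Inequal. Pure Appl. Math. {\bf 8} (2007).

\medskip\noindent[{\bf DLT}] P. D. Dragnev, D. A. Legg, D. W. Townsend, {\it Discrete logarithmic energy on the sphere}, Pacific J. Math. {\bf 207} (2002).

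\medskip\noindent[{\bf DM}] P. D. Dragnev, O. R. Musin, {\it Log-optimal $(d+2)$-configurations in $d$-dimensions}, arXiv:1909.09909.

\medskip\noindent[{\bf MKS}] T. W. Melnyk, O. Knop, W. R. Smith, {\it Extremal arrangements of points and unit charges on a sphere: equilibrium configurations revisited}, Canad. J. Chem. {\bf 55} (1977).

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it The triangular bi-pyramid minimizes a range of power law potentials}, arXiv:1512.04628.

\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it Divide and conquer: a distributed approach to five point energy minimization}, arXiv:2301.05090.

\medskip\noindent[{\bf T}] A. Tumanov, {\it Minimal biquadratic energy of 5 particles on 2-sphere}, Indiana Univ. Math. J. {\bf 62} (2013), 1717--1731.

\end{document}
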